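\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\NF}{\mathcal{NF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\p}{\partial}
\newcommand{\zz}{\mathfrak z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ii}{\mathbf i}
\newcommand{\la}{\langle}
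\newcommand{\ra}{\rangle}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}

\title[A short proof of a normal form theorem]
{KAM for the beam equation:\\ a short proof of the normal form theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the KAM theorem of Eliasson, Gr\'ebert and Kuksin for
multidimensional Hamiltonian PDEs, with its hyperbolic directions and in the
quantitative form needed for singular perturbations. The homological operator
is inverted in one fixed Sobolev space, and a plain Newton iteration does the
rest. Exponential decay of the perturbation is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The phase space}
Fix finite sets $\cA,\F\subset\Z^d$, an infinite set $\cL_\infty\subset\Z^d$,
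and numbers $m_*\ge0$, $\vk>0$. Put $\cL=\cA\sqcup\F\sqcup\cL_\infty$ and
$n=\#\cA$. Let $Y$ be the space of $x\in(\C^2)^{\cL}$ with
$$\|x\|^2=\sum_{a\in\cL}\la a\ra^{2m_*}|x_a|^2<\infty,\qquad \la a\ra=\max(1,|a|).$$
We write $x=(r,\theta,w)$, where $x_a=(r_a,\theta_a)$ for $a\in\cA$ and
$x_a=w_a=(p_a,q_a)$ otherwise. The angles $\theta$ are taken modulo $2\pi$.
The Hamiltonian vector field and the Poisson bracket are
$$X_f=J\nabla f,\qquad \{f,g\}=df[X_g],\qquad
J=\diag\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $a\in\cL_\infty$ we also use the coordinates
$z_a^\pm=(p_a\pm\ii q_a)/\sqrt2$, and $[a]$ denotes the sphere
$\{b\in\cL_\infty:|b|=|a|\}$. For $a\in\F$ we put $[a]=\F$.

\subsection{A perturbation problem}
Let $\D$ be the unit ball of a finite-dimensional space $\R^{\cP}$, and let
$$h^0=\la\omega^0,r\ra+\tfrac12\la w,A^0w\ra
=\la\omega^0,r\ra+\tfrac12\la w_\F,H^0w_\F\ra
+\sum_{a\in\cL_\infty}\lambda_az_a^+z_a^- .$$
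The vector $\omega^0$, the symmetric matrix $H^0$ and the numbers $\lambda_a$
are real $\cC^{s_*}$ functions of $\rho\in\D$, with $s_*\ge1$. One asks whether
the invariant torus $\{r=w=0\}$ survives a perturbation of $h^0$ and stays
reducible.

For finitely many degrees of freedom see \cite{E88,Y99}, and for PDEs in one
space dimension see \cite{K87}. In higher dimension the multiplicities of the
frequencies are unbounded. Geng and You \cite{GY06} treated perturbations that
conserve momentum, and Eliasson and Kuksin \cite{EK10} treated the
Schr\"odinger equation without this restriction. The theorem considered here is
due to Eliasson, Gr\'ebert and Kuksin \cite{EGK15}, who designed it for small
solutions of the beam equation.

\subsection{Conditions on the unperturbed Hamiltonian}
These are the conditions of \cite{EGK15}. The first involves constants
$0<c',c\le1$, $\beta_2\ge0$ and $\beta_3>0$.

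\smallskip\noindent
{\bf A1} ({\it spectral asymptotics}). For $\rho\in\D$ and $a,b\in\cL_\infty$,
\begin{gather}
\big|\lambda_a-|a|^2\big|\le c\la a\ra^{-\beta_2},\qquad
\big|\lambda_a-\lambda_b-|a|^2+|b|^2\big|\le
c'c\min(\la a\ra,\la b\ra)^{-\beta_3},\label{asym}\\
\begin{gathered}
\lambda_a\ge c',\qquad |\lambda_a-\lambda_b|\ge c'\ \text{ if }|a|\ne|b|,\\
\|(JH^0)^{-1}\|\le1/c',\qquad \|(\lambda_a-\ii JH^0)^{-1}\|\le1/c'.
\end{gathered}\label{gaps}
\end{gather}

\noindent
{\bf A2} ({\it transversality}). This condition on the dependence on $\rho$ is
stated in Section~\ref{sUnp}.

\subsection{Conditions on the perturbation}
Put $[a-b]=\min(|a-b|,|a+b|)$ and
$$W_0(a,b)=\max(1,[a-b])^\vk,\qquad
W(a,b)=W_0(a,b)\min(\la a\ra,\la b\ra)^\vk .$$
For a matrix $B$ with $2\times2$ entries $B_a^b$, let $|B|_W$ be the supremum
of the row sums and column sums of $\|B_a^b\|W(a,b)$. Define $|B|_{W_0}$
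likewise, and let $\|B\|_W=\|B\|_{Y\to Y}+|B|_W$. For a holomorphic map
$u:U\to Y$ and a holomorphic function $f:U\to\C$ put
$$|u|_U=\sup_U\max(\|u\|,\|du\|_W),\qquad |f|_U=\max(\sup_U|f|,|X_f|_U).$$
A {\it family} is such a function or map whose value at each point is,
coordinate by coordinate, a $\cC^{s_*}$ function of $\rho$, and for which
$$[f]_U=\max_{|j|\le s_*}\sup_{\rho\in\D}|\p_\rho^jf|_U<\infty .$$
We write $[f]_{\sigma,\mu}$ when $U$ is
$$\cO(\sigma,\mu)=\{x:\|(r/\mu,\Im\theta/\sigma,w/\mu)\|<1\},\qquad
0<\sigma,\mu\le1.$$
Up to a constant factor in the weight, this is the norm of \cite{EGK15} with
the exponential rate $\gamma_1$ set equal to zero.

\subsection{The normal form theorem}
The {\it jet} $f^T$ is the part of degree at most $2$ of the Taylor series of
$f$ in $(r,w)$, where $r$ has degree $2$ and $w$ has degree $1$. A
{\it normal form} is a Hamiltonian
\begin{equation}\label{nf}
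h=\la\omega,r\ra+\tfrac12\la w,Aw\ra
=\la\omega,r\ra+\tfrac12\la w_\F,Hw_\F\ra+\la z^+,Qz^-\ra
\end{equation}
with $\omega$ real, $H$ real symmetric, and $Q$ Hermitian and block diagonal
over the spheres.

\begin{theorem*}
Assume A1--2, and let $f$ be a real family with $\eps=[f]_{\sigma,\mu}$ small.
There is a real symplectic family
$\Phi:\cO(\sigma/2,\mu/2)\to\cO(\sigma,\mu)$, close to the identity, such that
$(h^0+f)\circ\Phi=h'+f'$. Here $h'$ is a normal form close to $h^0$, and the
jet of $f'$ is constant for all $\rho$ outside a set of measure
$O(\eps^\alpha)$, $\alpha>0$.
\end{theorem*}

For the beam equation the constants in A1--2 shrink together with $f$, so one
must know how the threshold depends on them. Theorem~\ref{main} gives this
dependence. It contains the main result of \cite{EGK15}, Theorem~3.6, and its
Corollary~3.7.

\subsection{Earlier proofs and the present one}
The proof in \cite{EGK15} cuts the spheres into pieces of bounded diameter by a
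lattice lemma of \cite{EK10}. It solves three homological equations up to
truncation errors, which exponential decay makes small. The pieces grow and the
decay rate falls quickly from step to step, so a finite linear iteration is
nested inside an infinite super-quadratic one. The later versions
\cite{EGK16a,EGK16b}, whose hypotheses are somewhat different, keep this
architecture.

We use no lattice lemma, exponential weight, truncation or inner iteration.
They are replaced by one estimate, Proposition~\ref{resolvent}, which inverts
the homological operator on all jets with a given Fourier mode, directly in the
norm $|\cdot|_U$. It rests on two facts. Diagonal substitutions of the
variables do not increase this norm. And since the numbers $|a|^2$ are
integers, the unbounded part of the operator can be inverted by averaging such
substitutions over a circle. On high modes everything else is then a small
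perturbation. The low modes are finite in number, so on them all norms are
comparable.

The closest earlier work is that of Gr\'ebert and Paturel \cite{GP16}. They
already keep whole spheres as blocks in a Sobolev space and, following Delort
and Szeftel \cite{DS04}, distinguish three regimes of modes much as we do; see
also \cite{FG19,M17}. Their theorem applies to the beam equation but does not
contain that of \cite{EGK15}. It uses another matrix norm and two classes of
Hamiltonians, has no hyperbolic part, and is not designed for singular
perturbations. Averaging over a periodic flow goes back to Weinstein \cite{W77}
and is applied to homological equations in \cite{BGMR}. Solving a commutator
equation by a Fourier integral is an idea of \cite{BDM}, and the comparison of
high-mode divisors with integer ones is found in \cite{P96}. From \cite{EGK15}
we keep Lemma~\ref{algebra}, the method of Lemma~\ref{finite}, the cut-off in
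$\rho$ and the non-linear homological equation. All of these are proved below.

\subsection{Notation}
The pairing $\la\cdot,\cdot\ra$ is bilinear, and ``real'' means real for real
arguments. A singular operator has an inverse of norm $\infty$. The letters $C$
and $\exp$ denote large constants that may change from line to line. The
exponents $\exp$ depend only on $n,d,s_*,\vk,\beta_3$. The constants $C$ may
also depend on $m_*$, $\#\cP$, $\#\F$, the finite-dimensional norms attached to
$\cA$ and $\F$, $\sup|\omega^0|$ and $\sup\|H^0\|$. The Appendix removes the
last dependence.

\section{Preliminaries}

\subsection{Matrices}
\begin{lemma}\label{algebra}
Both $|B_1B_2|_W$ and $|B_2B_1|_W$ are at most $C|B_1|_{W_0}|B_2|_W$. In
particular $\|B_1B_2\|_W\le C\|B_1\|_W\|B_2\|_W$.
\end{lemma}
\begin{proof}
Let $y=\max(1,[a-a'])$ and $y'=\max(1,[a'-b])$. The triangle inequality gives
$$\max(1,[a-b])\le2\max(y,y'),\qquad
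\min(\la a\ra,\la b\ra)\le2\min(y,y')\min(\la a'\ra,\la b\ra).$$
Hence $W(a,b)\le4^\vk W_0(a,a')W(a',b)$, and it remains to sum.
\end{proof}

A matrix acting on $w$ is {\it block diagonal} if $B_a^b=0$ for $[a]\ne[b]$.
Since $\la a\ra$ is constant on spheres, Schur's test gives for such a matrix
\begin{equation}\label{schur}
\|B\|_{Y\to Y}\le C|B|_{W_0},\qquad \|B_{[a]}\|\le C\la a\ra^{-\vk}|B|_W .
\end{equation}

\subsection{Functions and jets}
We work on the domains
$$U_s=\{\|\Im\theta\|<s\sigma,\ \|(r,w)\|<s\mu\},\qquad
\tfrac12\le s\le\tfrac23,$$
and write $|\cdot|_s$ and $[\cdot]_s$ for the norms. Note that
$\cO(\sigma/2,\mu/2)\subset U_{1/2}$ and
$\overline{U_{2/3}}\subset\cO(\sigma,\mu)$.

The norm $|f|_s$ is a supremum of finite sums of moduli of directional
derivatives of $f$. So the inequalities of Cauchy and Minkowski apply to it,
even for integrals that only converge pointwise. The derivatives of a family of
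order less than $s_*$ are Lipschitz in $\rho$ in norm. So Leibniz' rule holds,
and the bilinear estimates below pass from $|\cdot|_s$ to $[\cdot]_s$.

As coordinates of $w$ we take $p_a,q_a$ for $a\in\F$ and $z^\pm_a$ for
$a\in\cL_\infty$. A {\it monomial} is $e^{\ii\la k,\theta\ra}$ times $1$, an
$r_a$, a coordinate of $w$, or a product of two coordinates of $w$. A jet is
determined by the coefficients of its monomials, because finitely supported
vectors are dense in $Y$. Each factor $z_a^\pm$ contributes $\pm|a|^2$ to the
{\it energy} of a monomial, and the other factors contribute $0$. The
{\it resonant} monomials are those with $k=0$ of the form
$$1,\qquad r_a,\qquad \text{a product of two coordinates of }w_\F,\qquad
z_a^+z_b^-\ \text{ with }|a|=|b|.$$
Let $\Pi g$ be the resonant part of a jet $g$. If $g$ is real, then $\Pi g$ is
a normal form plus a constant.

\begin{lemma}\label{subst}
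\begin{itemize}
\item[(i)] The following operations do not increase $|\cdot|_s$: taking the
homogeneous part of a given degree; setting some coordinates of $w$ to zero;
keeping one term of a jet; keeping all its terms $z_a^+z_b^-$; applying $\Pi$.
\item[(ii)] The part $g_k$ of $g$ with Fourier mode $k$ satisfies
$|g_k|_{s-\tau}\le e^{-\tau\sigma|k|/C}|g|_s$.
\item[(iii)] The operator on jets that multiplies the monomials of energy $j$
by $\psi_j$ has norm at most $(\sum_j|\psi_j|^2)^{1/2}$.
\item[(iv)] If $B$ is block diagonal, the operator $\p_Bg=d_wg[Bw]$ on jets has
norm at most $C|B|_{W_0}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T$ be linear, fix $\theta$, and act on $(r,w)$ with norm at most $1$. It
maps $U_s$ into itself, and
\begin{equation}\label{chain}
\nabla(g\circ T)={}^tT\,(\nabla g\circ T),\qquad
\nabla^2(g\circ T)={}^tT\,(\nabla^2g\circ T)\,T .
\end{equation}
If $T$ multiplies each coordinate of $(r,w)$ by a number of modulus at most
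$1$, this gives $|g\circ T|_s\le|g|_s$. The same holds for real translations of
$\theta$.

The operations in (i) are composed of such substitutions and of their averages
against characters. For instance, $\Pi$ is the average over the translations of
$\theta$, over $w_\F\mapsto\pm w_\F$, and over
$z_a^\pm\mapsto e^{\pm\ii(t|a|^2+t')}z_a^\pm$.

For (ii), shift the contour in the integral defining $g_k$.

Let $T_t$ be the substitution $z_a^\pm\mapsto e^{\pm\ii t|a|^2}z_a^\pm$. The
operator in (iii) is
$$g\mapsto\frac1{2\pi}\int_0^{2\pi}\Big(\sum_j\psi_je^{-\ii jt}\Big)\,
g\circ T_t\,dt,$$
and the bound follows from the Cauchy--Schwarz inequality and Parseval's
identity.

In (iv) we may assume that $|B|_{W_0}$ is a small constant and that $g$ is
homogeneous in $w$ of degree $l\in\{1,2\}$. Let $T^\pm$ replace $w$ by
$\frac12(w\pm Bw)$. Then $\p_Bg=2^{l-1}(g\circ T^+-g\circ T^-)$, and
$|g\circ T^\pm|_s\le C|g|_s$ by \eqref{schur}, \eqref{chain} and
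Lemma~\ref{algebra}.
\end{proof}

\subsection{Flows}
For a function or a map $F$ put $P_SF=dF[X_S]$.

\begin{lemma}\label{flow}
There is a constant $C_0\ge2$ such that, with
$\vartheta=C_0[S]_s/(\tau\sigma\mu)$,
\begin{equation}\label{lie}
[P_S^lF]_{s-\tau}\le l!\,\vartheta^l[F]_s\qquad(l\ge1).
\end{equation}
If $S$ is real and $\vartheta\le\frac12$, the flow
$\Phi_S^t:U_{s-\tau}\to U_s$, $0\le t\le1$, is real holomorphic and symplectic.
Moreover $[\Phi_S^t-\id]_{s-\tau}\le\vartheta$ and
$$[F\circ\Phi_S^t-F]_{s-\tau}\le2\vartheta[F]_s,\qquad
[F\circ\Phi_S^1-F-P_SF]_{s-\tau}\le2\vartheta^2[F]_s .$$
\end{lemma}

\begin{proof}
For a map $u$ and a function $f$ we have
$$d(P_Su)=d^2u[X_S,\cdot\,]+du\,dX_S,\qquad X_{\{f,S\}}=P_SX_f-P_fX_S.$$
The set $U_s$ contains the $\tau\sigma\mu$-neighbourhood of $U_{s-\tau}$. So
Cauchy's estimate and Lemma~\ref{algebra} give \eqref{lie} for $l=1$. For
general $l$, apply this $l$ times with $\tau/l$ in place of $\tau$, and use
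$l^l\le e^ll!$. If $\vartheta\le\frac12$, the flow exists for complex $|t|<2$.
The remaining estimates follow from $F\circ\Phi^t_S=\sum t^lP_S^lF/l!$ and
$\Phi_S^t-\id=\int_0^tX_S\circ\Phi_S^{t'}dt'$.
\end{proof}

\section{Normal form Hamiltonians and the KAM theorem}

\subsection{The unperturbed Hamiltonian}\label{sUnp}
Let $Q^0=\diag(\lambda_a)$. Condition A2 involves a constant $\delta_0>0$. Take
any $\omega$ with $|\omega-\omega^0|_{\cC^{s_*}}<\delta_0$ and any
$k\in\Z^n\setminus0$, and put $\nu=\la k,\omega\ra$. In each case below it is
required that {\it either} $\|(L^0)^{-1}\|\le1/\delta_0$ on $\D$, {\it or} the
stated inequality holds on $\D$ for some unit vector $\zz\in\R^{\cP}$. The
integer $m$ is the dimension of the space on which $L^0$ acts.\footnote{In
\cite{EGK15} the value $m=2\#\F$ is printed for all cases. When $X$ is a square
matrix in (iii) this is a misprint: Cramer's rule is applied there, and
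\cite{EGK16b} has $m=(2\#\F)^2$.}

\begin{itemize}
\item[(i)] $L^0X=\nu X+Q^0_{[a]}X\pm XQ^0_{[b]}$, where one or both of the last
two terms may be absent. The inequality is
$|\la\bar v,\p_\zz L^0v\ra|\ge\delta_0$ for all unit vectors $v$.

\item[(ii)] $L^0=L^0(\rho,\lambda_a(\rho))$, simultaneously for all $a$ in one
sphere, where $L^0(\rho,\lambda)X=(\nu+\lambda)X+\ii XJH^0$ on row vectors.
With $P^0=\det L^0(\rho,\lambda)$ and
$\ell_a=\|L^0(\cdot,\lambda_a(\cdot))\|_{\cC^1}$, the inequality is
$$\Big|\p_\zz P^0(\rho,\lambda_a)+\p_\lambda P^0(\rho,\lambda_a)
\sum_{b\in[a]}|v_b|^2\p_\zz\lambda_b\Big|\ge\delta_0\ell_a^{m-1}$$
for all unit vectors $v\in\C^{[a]}$.

\item[(iii)] $L^0X=\nu X-\ii JH^0X+\ii XJH^0$, where one of the last two terms
may be absent. The inequality is
$|\p_\zz^j\det L^0|\ge\delta_0\|L^0\|_{\cC^j}^{m-1}$ for some fixed $j$,
$1\le j\le s_*$.
\end{itemize}

As in \cite{EGK15} we put
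$$\chi=|\nabla_\rho\omega^0|_{\cC^{s_*-1}}
+\sup_a|\nabla_\rho\lambda_a|_{\cC^{s_*-1}}+\|\nabla_\rho H^0\|_{\cC^{s_*-1}}$$
and assume $c'\le\delta_0\le\chi\le c$.

\subsection{Normal form Hamiltonians}
Let $\delta\ge0$ and $K\ge1$. A normal form \eqref{nf} with $\cC^{s_*}$
coefficients belongs to $\NF(\delta,K)$ if
$|\omega-\omega^0|_{\cC^{s_*}}\le\delta$ and
\begin{equation}\label{NF}
\|\p_\rho^j(A-A^0)_{[a]}\|\le\delta\la a\ra^{-\vk},\qquad
|\p_\rho^j(A-A^0)|_W\le Kc'\qquad(|j|\le s_*).
\end{equation}

Let $Y^+$, with norm $\|\cdot\|_+$, be defined like $Y$ with $m_*+2$ in place
of $m_*$. The field $X_h$ maps $Y^+$ to $Y$, and on $Y^+$ we put
$\{h,S\}=-dS[X_h]$. Identities involving $h$ are understood on this dense
subspace. When $m_*\ge1$, so that $h$ is defined on all of $Y$, they extend by
continuity.

\subsection{The normal form theorem}
\begin{theorem}\label{main}
There are positive constants $C$, $\exp$ and $\alpha$ with the following
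property. Let $h\in\NF(\delta,K)$ with $\delta\le c'/C$. Let $f$ be a real
family with $[f^T]_{\sigma,\mu}\le\eps$ and $[f]_{\sigma,\mu}\le\xi$, and let
\begin{equation}\label{small}
0<\eps\le\bar\eps\le\frac1C\Big(\frac{\sigma\mu}K\Big)^{\exp}
\Big(\frac{c'}{\chi+\xi}\Big)^{12s_*+36}c'.
\end{equation}
Then there exist a closed subset $\D'$ of $\D$ with
\begin{equation}\label{meas}
\Leb(\D\setminus\D')\le2(\bar\eps/\delta_0)^\alpha
\end{equation}
and a $\cC^{s_*}$ map $\Phi:\cO(\sigma/2,\mu/2)\times\D\to\cO(\sigma,\mu)$,
real holomorphic and symplectic for each $\rho$, such that
$(h+f)\circ\Phi=h'+f'$ for all $\rho\in\D$ and:
\begin{itemize}
\item[(i)] if $\rho\in\D'$, then $d_rf'=d_\theta f'=d_wf'=d_w^2f'=0$ at
$r=w=0$;
\item[(ii)] $h'\in\NF(c'/2,2K)$ and
$[h'-h]_{\sigma/2,\mu/2}+[f'-f]_{\sigma/2,\mu/2}\le\eps\sqrt{c'/\bar\eps}$;
\item[(iii)] $[\Phi-\id]_{\sigma/2,\mu/2}\le\eps/\sqrt{c'\bar\eps}$;
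\item[(iv)] $h'=h$ and $\Phi=\id$ for every $\rho$ with $f^T(\cdot,\rho)=0$.
\end{itemize}
The exponent $\alpha$ depends only on $s_*$, $d/\vk$ and $d/\beta_3$. If the
right side of \eqref{meas} is multiplied by $\chi/\delta_0$, then $C$ can be
taken independent of $\sup\|H^0\|$.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.6]{EGK15} the perturbation is measured in a stronger norm,
with an exponential rate $\gamma_1>0$. In place of the second bound in
\eqref{NF}, the matrix $A$ is block diagonal over subsets of the spheres on
which $[a-b]\le d_\Delta$. Let $D=\max(\gamma_1^{-1},d_\Delta)$; it is
understood there that $\gamma_1\le1$ and $\log(1/\eps)\ge1$. A row of $A-A^0$
then has at most $CD^d$ non-zero entries, so the second bound in \eqref{NF}
follows from the first with $K=CD^{d+\vk}$. The hypothesis of that theorem,
$$\eps\Big(\log\frac1\eps\Big)^{\exp}\le\frac1C\Big(\frac{\sigma\mu}D\Big)^{\exp}
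\Big(\frac{c'}{\chi+\xi}\Big)^{\exp_3}c',$$
thus implies \eqref{small} with $\bar\eps=\eps$, for $\exp_3=12s_*+36$ and
suitable $C$ and $\exp$. Its conclusions are (i)--(iv), with a constant as the
bound for $h'-h$ and $\Phi-\id$, and with the measure bound
$$C\Big(\frac D{\sigma\mu}\log\frac1\eps\Big)^{\exp}
\Big(\frac{\chi+\xi}{\delta_0}\Big)^{1+\alpha}
\Big(\frac\eps{\delta_0}\Big)^\alpha .$$
All of them follow from Theorem~\ref{main}. Taking for $\bar\eps$ the threshold
$\eps_*$ of \cite{EGK15}, we bound (ii) and (iii) by $\eps/\eps_*$. This is
\cite[Corollary 3.7]{EGK15}, with one more derivative in $\rho$.
\end{remark}

\begin{remark}
The preliminary statement in the introduction of \cite{EGK15} has to be read
through these two results. Its blocks are Hermitian, and the bound
$\Phi-\id=O(\eps)$ cannot in general hold together with
$\Leb(\D\setminus\D')\to0$. Indeed, take $n=1$, $\F=\emptyset$,
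$\omega^0=\rho$, $\lambda_a=|a|^2+1$ and $f=\eps\cos\theta$. On every orbit $r$
oscillates with amplitude $\eps/|\rho|$. So an invariant torus within $C\eps$
of $r=0$ requires $|\rho|\ge1/C$. The parameter $\bar\eps$ lets one trade one
bound against the other.
\end{remark}

\section{Small divisors}

In this section and the next, $h\in\NF(\delta,K)$ with $\delta\le c'/C$. Fix
$k\in\Z^n$ and put $\nu=\la k,\omega\ra$. Let $\cJ_k$ be the Banach space of
jets $g$ with Fourier mode $k$ and $\Pi g=0$, normed by $|\cdot|_s$. Let $A_*$
be the diagonal matrix equal to $|a|^2$ on $\cL_\infty$ and to $0$ on $\F$. On
$\cJ_k$ the homological operator $L=\ii\{h,\cdot\,\}$ is
\begin{equation}\label{L}
L=\nu-\ii\p_{JA}=\Lambda+\nu-\ii\p_{J(A-A_*)},
\end{equation}
where $\Lambda$ multiplies each monomial by its energy. The operator $\Lambda$
is closed and independent of $\rho$. By Lemma~\ref{subst}(iv), \eqref{asym} and
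\eqref{NF},
\begin{equation}\label{Lbounds}
\|L-\Lambda\|\le CK\la k\ra,\qquad
\|\p_\rho^jL\|\le CK\la k\ra\chi\quad(1\le|j|\le s_*).
\end{equation}

Divide the coordinates of $w$ into the groups $w_\F$, $z^+_{[a]}$ and
$z^-_{[a]}$. On the coefficients of linear forms in these groups, $L-\nu$ acts
by the matrices $\ii HJ$, $Q_{[a]}$ and $-{}^tQ_{[a]}$ respectively. On products
it acts as a derivation. Hence $L$ preserves the finite-dimensional spaces
spanned by the monomials whose factors come from one given group, or from two
given groups. We call these spaces {\it sectors}, and we let each monomial
without a factor from $w$ span a sector of its own. In the next lemma a sector
carries the Euclidean norm of its (symmetric) coefficient tensors.

\begin{lemma}\label{finite}
Let $V$ be a sector of $\cJ_k$ and $0<\kappa\le c'/2$. The set where
$\|(L|_V)^{-1}\|>1/\kappa$ is empty if $k=0$. Otherwise its measure is at most
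$C\dim V\,(\kappa/\delta_0)^{1/s_*}$.
\end{lemma}

\begin{proof}
Replacing $Q,H$ by $Q^0,H^0$, and keeping $\omega$, changes $L|_V$ by at most
$C\delta$ in $\cC^{s_*}$. For $k=0$ the claim therefore follows from
\eqref{gaps}.

Let $k\ne0$. Up to complex conjugation, unitary equivalence and the change
$(k,L)\mapsto(-k,-L)$, the modified operator is one of the operators $L^0$ of
A2, or its restriction to an invariant subspace. We estimate $L$ on the whole
space on which $L^0$ acts. Under the first alternative of A2 the set is empty,
so assume the second. By Fubini's theorem it suffices to work on a line
parallel to $\zz$.

The spectrum of $\ii JH$ is invariant under conjugation, so the determinants
below are real. Also $JH^0$ is invertible and traceless, hence not scalar, so
$L^0\ne0$ in cases (ii) and (iii).

\smallskip
{\it Case} (i). By connectedness $\p_\zz L^0$ is definite, say
$\p_\zz L^0\ge\delta_0$. Then $L$ is Hermitian and $\p_\zz L\ge\delta_0/2$. By
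the min-max principle each ordered eigenvalue increases at rate at least
$\delta_0/2$. It lies in $(-\kappa,\kappa)$ on an interval of length at most
$4\kappa/\delta_0$.

\smallskip
{\it Case} (iii). Let $\ell=\|L^0\|_{\cC^j}$. Since
$|\p_\zz^j\det L^0|\le C\ell^m$, we have $\ell\ge\delta_0/C$. Therefore
$$|\p_\zz^j\det L|\ge(\delta_0-C\delta)\ell^{m-1}\ge\tfrac12\delta_0\ell^{m-1}.$$
By Cramer's rule, $|\det L|\le C\kappa\ell^{m-1}$ on our set. If the set has
length $l>0$, it contains $j+1$ points at mutual distances at least $l/(2j)$.
The divided difference of $\det L$ at these points gives
$\delta_0\le C\kappa l^{-j}$.

\smallskip
{\it Case} (ii). Diagonalizing $Q_{[a]}$, we reduce to the operator
$L(\rho,\lambda):X\mapsto(\nu+\lambda)X+\ii XJH$, where $\lambda=\lambda(\rho)$
is one of the ordered eigenvalues of $Q_{[a]}$. Let $P(\rho,\lambda)$ be its
determinant, and let $\ell=\max\ell_b$ over the sphere. For a unit eigenvector
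$v$ belonging to $\lambda$ put
$$F(\rho,v)=\p_\zz P(\rho,\lambda)
+\p_\lambda P(\rho,\lambda)\la\bar v,\p_\zz Q\,v\ra .$$
We claim that $|F|\ge\delta_0\ell^{m-1}/C$.

Let $\phi_b(y)=\p_\zz P^0(\rho,y)+\p_\lambda P^0(\rho,y)\,\p_\zz\lambda_b$.
This is the differential of $\det$ at $L^0(\rho,y)$, applied to a matrix of
norm at most $C\ell_b$. By A2, for each $a$ the numbers $\phi_b(\lambda_a)$,
$b\in[a]$, have a common sign and modulus at least $\delta_0\ell_a^{m-1}$. In
particular $\ell_b\ge\delta_0/C$. Since $|\lambda_a-\lambda_b|\le\delta_0$ by
\eqref{asym}, we get
\begin{equation}\label{lip}
|\phi_b(\lambda_a)-\phi_b(\lambda_b)|\le C|\lambda_a-\lambda_b|\,\ell_b^{m-1}.
\end{equation}
The right side is at most $C|\phi_b(\lambda_b)|$. Choosing $a$ with
$\ell_a=\ell$, we see that $|\phi_b(\lambda_b)|\ge\delta_0\ell^{m-1}/C$ for
every $b$.

Next, $\sum|v_b|^2(\lambda_b-\lambda)^2=|(Q^0-Q)v|^2\le\delta^2$. So the
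indices $b$ with $|\lambda_b-\lambda|\le2\delta$ carry at least $3/4$ of the
mass $\sum|v_b|^2$. Let $a$ now be one of them. By \eqref{lip} and the common
sign,
$$\Big|\sum_b|v_b|^2\phi_b(\lambda_a)\Big|\ge\delta_0\ell^{m-1}/C.$$
This sum differs from $F$ by at most $C\delta\ell^{m-1}$, which proves the
claim.

The pairs $(\rho,v)$ form a closed set with compact connected fibres over $\D$,
so $F$ has constant sign. On our line $\lambda$ is Lipschitz. Where it is
differentiable, $\p_\zz\lambda=\la\bar v,\p_\zz Q\,v\ra$ for any limit $v$ of
unit eigenvectors at neighbouring points. Thus $P(\rho,\lambda(\rho))$ is
monotone, with slope at least $\delta_0\ell^{m-1}/C$ in modulus. By Cramer's
rule each eigenvalue excludes a length at most $C\kappa/\delta_0$.
\end{proof}

We come to the main estimate. Put
$$\beta_-=\min(\vk,\beta_3,d),\qquad \beta_+=(3s_*+4)d+2\vk .$$

\begin{proposition}\label{resolvent}
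Let $\min(M,M^{\beta_-})\ge CK\la k\ra$. For $\rho$ outside a set of measure at
most $CK|k|M^{-\beta_-}$, and for every $s$, the operator $L$ is invertible on
$\cJ_k$ and
\begin{equation}\label{res}
\|L^{-1}\|\le CM^{\beta_+}/c'.
\end{equation}
\end{proposition}

\begin{proof}
Divide the monomials of $\cJ_k$ into three classes:
\begin{itemize}
\item[I.] those with no factor $z_a^\pm$ such that $|a|>2M$;
\item[II.] those of type $z_a^+z_b^-$ with $|a|,|b|>M$ that are not in I;
\item[III.] all the others.
\end{itemize}
Each sector lies in one class, and by Lemma~\ref{subst}(i) the three
projections have norm at most $4$. So we may treat the classes separately.

\smallskip
{\it Class} I. There are at most $CM^{2d}$ monomials. Apply Lemma~\ref{finite}
with $\kappa=\frac12c'M^{-3ds_*}$. Outside a set of measure at most $CM^{-d}$,
empty if $k=0$, the matrix of $L^{-1}$ in the basis of monomials has entries at
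most $C/\kappa$.

If $\mm$ and $\mm'$ are monomials of one sector, then $\mm'$ is obtained from
$\mm$, up to a factor $1$, $2$ or $4$, by at most two operators $\p_B$, each
replacing one coordinate by another of the same group. Here
$|B|_{W_0}\le CM^\vk$, so $|\mm'|_s\le CM^{2\vk}|\mm|_s$. Each term of $g$ has
norm at most $|g|_s$. Summing over the pairs $(\mm,\mm')$ gives
$\|L^{-1}\|\le CM^{4d+2\vk}/\kappa$, which is \eqref{res}.

\smallskip
{\it Class} II. Let $\pi$ be the projection on the modes $a\in\cL_\infty$ with
$|a|>M$. Fix such a mode $a_0$ and put $\lambda_*=\lambda_{a_0}-|a_0|^2$. A
common shift of the frequencies does not act on $z_a^+z_b^-$. On this class,
therefore,
$$L=\Lambda+\nu-\ii\p_B,\qquad B=J\pi(A-A_*-\lambda_*).$$
By \eqref{asym} and \eqref{NF}, $|B|_{W_0}\le2Kc'M^{-\beta_-}$. So
$\|\p_B\|\le\kappa'/6$, where
\begin{equation}\label{kappa}
\kappa'=CKc'M^{-\beta_-}\le c'/2 .
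\end{equation}
Suppose that $|\nu+j|\ge\kappa'$ for all energies $j$ that occur in the class.
They are integers, so $\sum|\nu+j|^{-2}\le(3/\kappa')^2$.
Lemma~\ref{subst}(iii) gives $\|(\Lambda+\nu)^{-1}\|\le3/\kappa'$, and a
Neumann series gives $\|L^{-1}\|\le6/\kappa'$. This is better than
\eqref{res}.

For $k=0$ the supposition always holds, since then $j\ne0$. For $k\ne0$ it can
fail only for $|j|\le C|k|$. For each such energy choose one pair $a,b$ with
$|a|,|b|>M$ and $|a|^2-|b|^2=j$. By \eqref{asym}, failure implies
$|\nu+\lambda_a-\lambda_b|<2\kappa'$. This divisor is a diagonal entry of an
operator in A2(i), so the failure set has measure at most
$C\kappa'/\delta_0\le CKM^{-\beta_-}$.

\smallskip
{\it Class} III. All energies satisfy $|j|\ge3M^2$. Lemma~\ref{subst}(iii)
gives $\|\Lambda^{-1}\|\le1/M$, while $\|L-\Lambda\|\le M/2$ by
\eqref{Lbounds}. Hence $\|L^{-1}\|\le2/M$ for every $\rho$.
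\end{proof}

\section{Homological equation}

Put $N=s_*+3$ and $\alpha_1=\beta_-/(4(s_*+1)\beta_+)$. The number $\alpha_1$
depends only on $s_*$, $d/\vk$ and $d/\beta_3$. Given $0<\tau<1$, we express
all losses as powers of one number $\eta$, subject to
\begin{equation}\label{eta}
0<\eta\le\frac{c'}\chi,\qquad \eta\le\Big(\frac{\tau\sigma\mu}{CK}\Big)^{\exp}.
\end{equation}

\subsection{The linear equation}
\begin{lemma}\label{linear}
Assume \eqref{eta}. There are a closed set $\D'$ with
$\Leb(\D\setminus\D')\le\eta^{\alpha_1}$ and linear operators
$G(\rho),R(\rho)$ on jets, preserving degree and reality, such that $R=0$ on
$\D'$ and, for every $s$,
$$\{h,Gg\}+g=\Pi g+Rg,\qquad
c'[Gg]_{s-\tau}+[Rg]_{s-\tau}\le\eta^{2-N}[g]_s .$$
\end{lemma}

\begin{proof}
Let $\Gamma_k$ be the closed set of $\rho$ for which \eqref{res} holds, for all
$s$, with
$$M=M_k=\eta^{-2\alpha_1/\beta_-}\la k\ra^{1+(n+2)/\beta_-},$$
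and let $\D'=\bigcap\Gamma_k$. By Proposition~\ref{resolvent},
$$\Leb(\D\setminus\D')\le CK\eta^{2\alpha_1}\sum_k\la k\ra^{-n-1}
\le\eta^{\alpha_1}.$$

Let $E_k=CK\la k\ra M_k^{\beta_+}/\eta$. By \eqref{Lbounds} and a Neumann
series, \eqref{res} persists with twice the constant within distance $1/E_k$ of
$\Gamma_k$. Mollifying an indicator function, we get a real cut-off
$\varphi_k(\rho)$ supported in this neighbourhood, equal to $1$ on $\Gamma_k$,
with $|\p_\rho^j\varphi_k|\le CE_k^{|j|}$. Differentiating $L^{-1}$ sector by
sector, and using \eqref{Lbounds} again, gives
$$c'\|\p_\rho^j(\varphi_kL^{-1})\|+|\p_\rho^j\varphi_k|
\le CM_k^{\beta_+}E_k^{s_*}\le C(K\la k\ra)^{\exp}\eta^{-s_*-1/2}
\qquad(|j|\le s_*).$$
Write $g-\Pi g=\sum g_k$ with $g_k\in\cJ_k$, and put
$$Gg=-\ii\sum_k\varphi_kL^{-1}g_k,\qquad Rg=\sum_k(1-\varphi_k)g_k .$$
The equation holds because $\{h,\cdot\,\}=-\ii L$. By Lemma~\ref{subst}(ii),
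$$c'[Gg]_{s-\tau}+[Rg]_{s-\tau}
\le C\Big(\frac K{\tau\sigma}\Big)^{\exp}\eta^{-s_*-1/2}[g]_s
\le\eta^{-s_*-1}[g]_s .$$
Complex conjugation shows that $\Gamma_{-k}=\Gamma_k$. We take
$\varphi_{-k}=\varphi_k$, and then $G$ and $R$ preserve reality.
\end{proof}

\subsection{The non-linear equation}
\begin{lemma}\label{nonlinear}
Assume \eqref{eta}, and let $f$ be real with $[f]_s\le c'/\eta$ and
$[f^T]_s\le\eps$. There is a real jet $g$ such that $S=Gg$ satisfies
$g=f^T+\{f-f^T,S\}^T$, and
$$[g]_{s-4\tau}\le3\eta^{-2N}\eps,\qquad
c'[S]_{s-5\tau}+[Rg]_{s-5\tau}\le3\eta^{2-3N}\eps .$$
For every $\rho$ at which $f^T$ vanishes, so does $g$.
\end{lemma}

\begin{proof}
Let $\cK g=\{f-f^T,Gg\}^T$. By Lemma~\ref{linear} and \eqref{lie},
$[\cK g]_{s'-2\tau}\le\eta^{-N}[g]_{s'}$ for $s'\le s$. The bracket of terms of
degrees $l$ and $l'$ has degree $l+l'-2$, and $f-f^T$ starts at degree $3$. So
$\cK$ raises the degree, and $\cK^3=0$ on jets. Take
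$g=(1+\cK+\cK^2)f^T$.
\end{proof}

\section{Proof of the KAM theorem}

\subsection{The basic step}
Since $h$ is unbounded, we first justify composing it with a flow.

\begin{lemma}\label{domain}
In Lemma~\ref{flow}, let $S$ be a real jet with $\vartheta\le\frac12$, and
suppose that $\{h,S\}$ extends to a family on $U_s$. Put
$\iota=CK([S]_s+[\{h,S\}]_s)$. Then $\Phi_S^t$ is of class $\cC^{s_*}$ for the
norm of $Y$. It preserves $Y^+$, multiplies $1+\|w\|_+$ by at most $e^\iota$,
and
$$h\circ\Phi_S^1=h+\int_0^1\{h,S\}\circ\Phi_S^t\,dt .$$
\end{lemma}

\begin{proof}
Differentiating the definition of $\{h,S\}$ gives
$JA\,X_S=X_{\{h,S\}}+dX_S[X_h]$ on $U_s\cap Y^+$. As $A-A_*$ and its
derivatives in $\rho$ are bounded,
$$\|\p_\rho^jX_S(x)\|_+\le\iota(1+\|w\|_+)\qquad(|j|\le s_*).$$
The embedding $Y^+\subset Y$ is compact. So $\p^j_\rho X_S(x)$, which is
continuous in $\rho$ coordinatewise, is continuous in $Y$ for $x\in Y^+$, and
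by density for all $x$. Hence $X_S$ and its flow are of class $\cC^{s_*}$.

Because $S$ is a jet, $w(t)$ solves an inhomogeneous linear equation whose
coefficients depend only on $\theta(t)$. They are bounded in $Y^+$ by the last
estimate, so the trajectory stays in $Y^+$, where $h$ is smooth. Gronwall's
inequality and the chain rule finish the proof.
\end{proof}

\begin{lemma}\label{step}
Under the assumptions of Lemma~\ref{nonlinear}, let $s-6\tau\ge\frac12$ and
$\eps\le c'\eta^{12N}$. Then, on $U_{s-6\tau}$ and for all $\rho\in\D$,
$$(h+f)\circ\Phi_S^1=h+h_++f_++Z .$$
Here $h_+$ is a normal form, $f_+$ and $Z$ are real, and $Z$ is independent of
$x$ for $\rho\in\D'$. Moreover
$$[f_+^T]_{s-6\tau}\le\eta^{6N}\eps .$$
With $\vartheta=C_0[S]_{s-5\tau}/(\tau\sigma\mu)$, each of
$$c'\vartheta,\quad[\{h,S\}]_{s-5\tau},\quad[h_+]_{s-6\tau},\quad
[f_+-f]_{s-6\tau},\quad[Z]_{s-6\tau}$$
is at most $\eta^{-4N}\eps$. For every $\rho$ at which $f^T$ vanishes, so do
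$S$, $h_+$ and $f_+-f$.
\end{lemma}

\begin{proof}
We have $\vartheta\le\eta^{1-3N}\eps/c'\le\frac12$, so Lemmas~\ref{flow} and
\ref{domain} apply. Let $g_*$ be the constant term of $\Pi g$, and let
$\tilde g=g-\Pi g$. Since $\{h,S\}=Rg-\tilde g$, the identity holds with
\begin{gather*}
h_+=\Pi g-g_*,\qquad Z=g_*+\int_0^1(Rg)\circ\Phi_S^t\,dt,\\
f_+=\big(f+\{f,S\}-g\big)+\big(f\circ\Phi_S^1-f-\{f,S\}\big)
-\int_0^1(\tilde g\circ\Phi_S^t-\tilde g)\,dt .
\end{gather*}
By the choice of $g$, the first bracket has jet $\{f^T,S\}^T$.
Lemma~\ref{flow} now gives
$$[f_+^T]_{s-6\tau}\le C\big(\vartheta\eps+\vartheta^2[f]_s
+\vartheta[g]_{s-4\tau}\big)\le\eta^{-6N}\eps^2/c'\le\eta^{6N}\eps .$$
The five other quantities are at most $C\eta^{-3N}\eps$, by Lemmas~\ref{flow}
and \ref{nonlinear}.
\end{proof}

\subsection{The iteration}
We prove Theorem~\ref{main}. Define $\eta_0$ by $\bar\eps=c'\eta_0^{12N}$, let
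$\eps_0=\eps$ and $s_0=\frac23$, and put
$$\eta_{j+1}=\eta_j^{3/2},\qquad\eps_{j+1}=\eta_j^{6N}\eps_j,\qquad
\tau_j=2^{-j}/100,\qquad s_{j+1}=s_j-6\tau_j .$$
Then $s_j$ decreases to some $s_\infty>\frac12$, and
$\eps_j\le c'\eta_j^{12N}$. By \eqref{small} we have
$\eta_0\le c'/(\chi+\xi)$, and \eqref{eta} holds for $\eta_0$, $\tau_0$ and
$2K$. It then holds for every $\eta_j$ and $\tau_j$, because $\eta_0^{1/2}$ may
be assumed smaller than $2^{-\exp}$. The numbers $b_j=\eta_j^{-4N}\eps_j$
satisfy $b_{j+1}=\eta_j^{4N}b_j$, so
\begin{equation}\label{sum}
\sum_jb_j\le2\eta_0^{-4N}\eps\le2c'\eta_0^{8N}.
\end{equation}

Start from $h_0=h$ and $f_0=f$, and apply Lemma~\ref{step} repeatedly. Step $j$
gives a set $\D'_j$, a map $\Phi_j$, a function $Z_j$, and
$h_{j+1}=h_j+h_+$, $f_{j+1}=f_+$. The hypotheses persist. Indeed
$[f_{j+1}]_{s_{j+1}}\le c'/\eta_j+b_j\le c'/\eta_{j+1}$, and by \eqref{schur}
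and \eqref{sum} every $h_j$ lies in $\NF(\delta+Cc'\eta_0^{8N},2K)$.

With $\Psi_j=\Phi_0\circ\dots\circ\Phi_{j-1}=\id+u_j$ we obtain
\begin{equation}\label{conj}
(h+f)\circ\Psi_j=h_j+f_j+\tilde Z_j,
\end{equation}
where $u_0=0$, $\tilde Z_0=0$ and
$$u_{j+1}=u_j\circ\Phi_j+(\Phi_j-\id),\qquad
\tilde Z_{j+1}=\tilde Z_j\circ\Phi_j+Z_j .$$
By Lemma~\ref{flow}, both $F_j=c'u_j$ and $F_j=\tilde Z_j$ satisfy
$$[F_{j+1}-F_j]_{s_{j+1}}\le(2b_j/c')[F_j]_{s_j}+b_j .$$
So $c'u_j$, $\tilde Z_j$, $h_j-h$ and $f_j-f$ converge in $[\cdot]_{s_\infty}$.
The norms of their limits add up to at most
$$C\eta_0^{-4N}\eps\le\eta_0^{-6N}\eps=\eps\sqrt{c'/\bar\eps}.$$

Let $\Phi=\lim\Psi_j$, $h'=\lim h_j$ and $f'=\lim(f_j+\tilde Z_j)$. The map
$\Phi$ is real holomorphic, symplectic and of class $\cC^{s_*}$, with values in
$\overline{U_{2/3}}$, and (ii)--(iv) hold. For $x\in Y^+$ the points
$\Psi_j(x)$ are bounded in $Y^+$, by Lemma~\ref{domain} and \eqref{sum}. They
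therefore converge in the space with exponent $m_*+1$, on which $h$ is
continuous. Thus \eqref{conj} passes to the limit.

Let $\D'=\bigcap\D'_j$. For $\rho\in\D'$ all the $\tilde Z_j$ are independent
of $x$, and $f_j^T\to0$. This proves (i). Finally,
$$\Leb(\D\setminus\D')\le\sum_j\eta_j^{\alpha_1}
\le2(\bar\eps/c')^{\alpha_1/(12N)}.$$
By \eqref{small}, $\bar\eps/c'\le c'/\delta_0$, that is,
$(\bar\eps/c')^2\le\bar\eps/\delta_0$. So \eqref{meas} holds with
$\alpha=\alpha_1/(24N)$. The last sentence of the theorem is proved in the
Appendix. \qed

\appendix
\section{Uniformity in $H^0$}

The size of $H^0$ entered only through Lemma~\ref{domain}, whose constant does
not affect the estimates of the theorem, and through class III in
Proposition~\ref{resolvent}. It suffices to prove that proposition uniformly in
$H^0$, with the measure bound multiplied by $\chi/\delta_0$. This factor then
passes unchanged to \eqref{meas}.

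Split class III by setting $w_\F=0$. On the monomials without a factor from
$w_\F$ the matrix $H$ does not act, and the proof stands. The others are
products of a $z_a^\pm$, $|a|>2M$, and a coordinate of $w_\F$. On them
$L=L'-\ii\p_B$, where $B=J\pi(A-A^0)$ and $\|\p_B\|\le\kappa'$, with $\kappa'$
as in \eqref{kappa}. For each $a$, the operator $L'$ acts on rows by the matrix
$\nu\pm\lambda_a-\ii JH$, of size $m=2\#\F$. Its inverse is a sum of $m^2$
operators $\p_{B_1}\p_{B_2}$, with $B_1$ diagonal in the $z_a^\pm$ and $B_2$ a
matrix unit on $w_\F$. By Lemma~\ref{subst}(iv) and a Neumann series,
$\|L^{-1}\|\le1/\kappa'$ provided that all these $m\times m$ matrices have
inverses bounded by $1/(C\kappa')$.

For $k=0$ this follows from \eqref{gaps}. Let $k\ne0$. By the symmetries used
in Lemma~\ref{finite} it suffices to consider $\nu+\lambda_a+\ii JH$. By
\eqref{asym} it suffices to consider one $a$ in each sphere. Use A2(ii) with
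$v$ concentrated at $a$, and argue as in case (iii) of Lemma~\ref{finite} with
$j=1$. This shows that the failure set of a sphere meets each line parallel to
some vector $\zz$ in length at most $C\kappa'/\delta_0$.

It remains to count the spheres. Cover $\D$ by $Cl^{-\#\cP}$ cubes of side
$l=c'/(C\chi)$, and fix $\rho_0\in\D$ in one of them. The set
$$I=\{y\in\R:\|(y+\ii JH^0(\rho_0))^{-1}\|_{\rm HS}\ge m/c'\}$$
is given by a polynomial inequality of degree $2m$, so it has at most $2m$
boundary points. By \eqref{gaps}, $\lambda_a(\rho_0)\notin I$. If the sphere of
$a$ fails at a point $\rho$ of the cube, then $\nu(\rho)+\lambda_a(\rho)\in I$,
because $C\kappa'+\delta+C\chi l\le c'/m$. Hence $|a|^2$ lies within $C|k|$ of
a boundary point of $I$. So at most $C|k|$ spheres fail in each cube, and the
total measure is at most
$$Cl^{-\#\cP}\cdot|k|\cdot l^{\#\cP-1}\kappa'/\delta_0
\le C\frac\chi{\delta_0}K|k|M^{-\beta_-},$$
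as required. \qed

\end{document}
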